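\documentclass[a4paper,notitlepage,reqno]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\dcc}{\delta_{cc}}
\newcommand{\nG}{\nabla_{\mathcal G}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Constants in Unweighted Hardy Inequalities\\ on the Heisenberg Group and in Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the optimal constant in the unweighted $L^p$ Hardy inequality on an arbitrary Carnot group, for every $1<p<\infty$ and every homogeneous norm. The inequality holds with this constant even if the gradient is replaced by the derivative along a suitable horizontal unit vector field. In $\Hn$, the constants for the Kor\'anyi gauge and the Carnot--Carath\'eodory distance are first eigenvalues of explicit one-dimensional problems. For $p=2$ they equal $n(n-2+\sqrt2)$ and $n(n-2+\sqrt3)$, up to errors bounded by $4/3$ and $3/5$. Among step-two groups with layers of dimensions $m$ and $k$, the least $L^2$ constant for the Carnot--Carath\'eodory distance has order exactly $m^2+k^3/m^2$. In terms of the homogeneous dimension $Q$, the optimal universal lower bound therefore has order $Q^{3/2}$, rather than the Euclidean order $Q^2$.
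\medskip

\noindent\textbf{Keywords:} Hardy inequalities; optimal constants; Carnot groups; Heisenberg group; Carnot--Carath\'eodory distance.

\noindent\textbf{2020 Mathematics Subject Classification:} Primary 26D10; Secondary 35P15, 43A80, 53C17.
\end{abstract}

\section{Introduction}

The classical Hardy inequality
\[
\int_{\R^N}|\nabla u|^2\,dx\ge\frac{(N-2)^2}{4}\int_{\R^N}\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_c^\infty(\R^N\setminus\{0\}),
\]
tells us how strong an attractive inverse-square potential can be before the Schr\"odinger operator loses positivity. In the Heisenberg group $\Hn$, of homogeneous dimension $Q=2n+2$, Garofalo and Lanconelli \cite{GL} proved an analogue with sharp constant $(Q-2)^2/4$ and potential $|\nabla_{\mathbb H}\rho|^2/\rho^2$, where $\rho=(|z|^4+t^2)^{1/4}$ is the Kor\'anyi gauge. This potential is zero on the center. An inequality is called \emph{unweighted} when the factor $|\nabla_{\mathbb H}\rho|^2$ is absent.

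Let $\G$ be a Carnot group with horizontal gradient $\nG$, and let $d$ be a positive homogeneous function, for instance $\rho$ or the Carnot--Carath\'eodory distance $\dcc$ from the origin. We study the best constant $c(d,p,\theta)$ in
\begin{equation}\label{eq:hardy}
\int_\G\frac{|\nG u|^p}{d^{p(\theta-1)}}\ge c\int_\G\frac{|u|^p}{d^{p\theta}},\qquad u\in C_c^\infty(\G\setminus\{0\}).
\end{equation}
Inequalities of this kind, with unspecified constants, appear in \cite{BCX,BCG,Le,V}. Franceschi and Prandi \cite{FP} showed that $c(\dcc,2,1)<n^2$ in $\Hn$, and that no positive constant survives if one keeps only the derivative along $\nabla_{\mathbb H}\dcc$.

The closest earlier work is that of D'Arca, Fanelli, Franceschi and Prandi \cite{DFFP}. Their main theorem concerns step-two groups with a one-dimensional second layer and a nondegenerate bracket. For $p\ge2$ and sufficiently regular $d$, it provides a horizontal field $Z_d$ such that
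\begin{equation}\label{eq:DFFP}
\int_\G\frac{|\langle\nG u,Z_d\rangle|^p}{d^{p(\theta-1)}}\ge\left|\frac{Q-p\theta}{p}\right|^p\int_\G\frac{|u|^p}{d^{p\theta}},
\quad\text{whence}\quad
c(d,p,\theta)\ge\frac1{\sup|Z_d|^p}\left|\frac{Q-p\theta}{p}\right|^p.
\end{equation}
In $\Hn$, for $p=2$ and $\theta=1$, the resulting bound is $n^4/(n+1)^2=n^2-2n+O(1)$ for both $\rho$ and $\dcc$. They also construct $Z_d$ in step-two groups with commuting structure matrices, and compute its norm in products of Heisenberg groups. The sharp constants are left open there.

Here we identify the optimal field and the optimal constant, with no hypothesis on the group and no differentiability of $d$. We then estimate the constant in $\Hn$ and in arbitrary step-two groups.

\subsection{Techniques}
An $L^p$ average over dilations preserves the right-hand side of \eqref{eq:hardy} and does not increase the left-hand side. This reduces the problem to homogeneous functions, among which a minimizer exists. The direction of its gradient is the optimal field. The tools for this step are classical: the convexity argument of \cite{BK} and the Picone inequality \cite{AH}. For Euclidean reductions to the sphere, see \cite{DPP,HL}. In $\Hn$ the minimizer depends on one angle, and we work in the polar coordinates of \cite{FP}.

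General step-two groups require a different idea. The sub-Laplacian dominates the nuclear norm of the vertical frequency, whereas the $j$-th singular value of the area matrix of a curve of length one is $O(j^{-2})$. A covering argument and the Blaschke--Santal\'o inequality turn these two facts into a bound on a volume in phase space. A frequency splitting in the manner of \cite{CX,Ru} then gives the Hardy inequality.

\subsection{Main results}
Let $\G$ be a Carnot group of dimension at least two, with dilations $\delta_r$ and homogeneous dimension $Q$, and put $\Omega=\G\setminus\{0\}$. A \emph{positive homogeneous function} is a continuous $d:\Omega\to(0,\infty)$ with $d\circ\delta_r=rd$. Set
\[
\alpha=\frac{Q-p\theta}{p},\qquad \mathcal W_\alpha=\{U\in W^{1,p}_{\rm loc}(\Omega):U\circ\delta_r=r^{-\alpha}U\text{ for all }r>0\},
\]
where the Sobolev space is the horizontal one. For $U\in\mathcal W_\alpha$, let
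\[
\mathcal D(U)=\int_{\{1\le d<e\}}\frac{|\nG U|^p}{d^{p(\theta-1)}},\qquad
\mathcal M(U)=\int_{\{1\le d<e\}}\frac{|U|^p}{d^{p\theta}}.
\]

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $\theta\in\R$, and let $d$ be a positive homogeneous function on $\G$. Then
\begin{equation}\label{eq:min}
c(d,p,\theta)=\min_{U\in\mathcal W_\alpha\setminus\{0\}}\frac{\mathcal D(U)}{\mathcal M(U)},
\end{equation}
and this number is positive exactly when $p\theta\ne Q$. Up to a constant factor there is a unique nonnegative minimizer $U$, and $U>0$ a.e. If $Z$ is a measurable horizontal unit field with $\nG U=|\nG U|Z$, then
\begin{equation}\label{eq:directional}
\int_\G\frac{|\langle\nG u,Z\rangle|^p}{d^{p(\theta-1)}}\ge c(d,p,\theta)\int_\G\frac{|u|^p}{d^{p\theta}},\qquad u\in C_c^\infty(\Omega).
\end{equation}
\end{theorem}

Since $|Z|=1$, nothing is lost in passing from \eqref{eq:directional} to \eqref{eq:hardy}. By contrast, the passage in \eqref{eq:DFFP} does lose.

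\begin{corollary}\label{cor:strict}
In $\Hn$, for $d=\rho$ or $d=\dcc$, the lower bound for $c(d,p,\theta)$ in \eqref{eq:DFFP} is strict whenever $p\ge2$ and $p\theta\ne Q$.
\end{corollary}

The exact values in $\Hn$ are as follows. For $0<\psi<\pi$, put
\[
L(\psi)=\frac1\psi-\cot\psi,\qquad J(\psi)=\left(\frac{\sin\psi}{\psi}\right)^{2n}\frac{L(\psi)}{\psi}.
\]

\begin{theorem}\label{thm:1d}
In $\Hn$, for all $1<p<\infty$ and $\theta\in\R$,
\begin{align}
c(\rho,p,\theta)&=\min_f\frac{\int_0^{\pi/2}(\alpha^2f^2+4f'^2)^{p/2}(\cos\phi)^{n-1+p/2}\,d\phi}{\int_0^{\pi/2}|f|^p(\cos\phi)^{n-1}\,d\phi},\label{eq:1d-rho}\\
c(\dcc,p,\theta)&=\min_f\frac{\int_0^{\pi}\bigl((\psi f'-\alpha f)^2+(\psi f'/L)^2\bigr)^{p/2}J\,d\psi}{\int_0^{\pi}|f|^pJ\,d\psi}.\label{eq:1d-cc}
\end{align}
The minima are over the nonzero locally absolutely continuous functions on the open interval for which both integrals are finite.
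\end{theorem}

For $p=2$ these are Sturm--Liouville problems. Given $a>0$, set
\[
b_j=12j^2+(8n-4)j+a,\qquad \beta_j=4(j+1)(2j+1),\qquad \gamma_j=4j(j+n)+a.
\]
Let $T_N(a)$ be the symmetric tridiagonal matrix with diagonal entries $b_0,\dots,b_{N-1}$ and off-diagonal entries $\sqrt{\beta_j\gamma_j}$, $0\le j\le N-2$.

\begin{theorem}\label{thm:values}
In $\Hn$ the following hold.
\begin{enumerate}
\item[(i)] If $2\theta\neq Q$, the least eigenvalue of $T_N\bigl((Q/2-\theta)^2\bigr)$ decreases to $c(\rho,2,\theta)$ as $N\to\infty$.
\item[(ii)] For every $n\ge1$,
\[
0\le c(\rho,2,1)-n(n-2+\sqrt2)\le\tfrac43,\qquad 0\le c(\dcc,2,1)-n(n-2+\sqrt3)\le\tfrac35.
\]
\item[(iii)] For $n=1$, we have $0.6256\le c(\rho,2,1)<0.6257$ and $0.77\le c(\dcc,2,1)<0.84$.
\item[(iv)] For $p\ge2$ and $\theta\in\R$,
\[
c(\rho,p,\theta)\ge
\begin{cases}
\left(\dfrac{Q-2}{Q}\right)^{p/2}\left|\dfrac{Q-p\theta}{p}\right|^p&\text{if }|Q-p\theta|\le\sqrt2\,Q,\\[1em]
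p^{-p}(2Q-4)^{p/2}\bigl(p\theta(p\theta-2Q)\bigr)^{p/4}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

For comparison, \cite{DFFP} gives the lower bound $1/4$ for both constants in (iii), and at best the factor $((Q-2)/Q)^p$ in the first line of (iv).

Our last result covers all step-two groups. If the layers have dimensions $m$ and $k$, then $1\le k\le m(m-1)/2$ and $Q=m+2k$. We write
\[
\Theta(m,k)=m^2+\frac{k^3}{m^2}.
\]

\begin{theorem}\label{thm:step2}
Let $m\ge2$ and $1\le k\le m(m-1)/2$.
\begin{enumerate}
\item[(i)] In every step-two group with layers of dimensions $m$ and $k$, for $1<p<\infty$ and $\theta\in\R$,
\[
c(\dcc,p,\theta)\ge\frac1{(m+|p\theta|/\pi)^p}\left|\frac{Q-p\theta}{p}\right|^p.
\]
\item[(ii)] In every such group $c(\dcc,2,1)\ge\Theta(m,k)/500$. More generally, for $p\ge2$ and $\theta\in\R$,
\[
p\,c(\dcc,p,\theta)^{1/p}\ge2\sqrt{\Theta(m,k)/500}-|p\theta-2|.
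\]
\item[(iii)] There is such a group in which, for $p\ge2$ and $\theta\in\R$,
\[
c(\dcc,p,\theta)^{1/p}\le C_p\sqrt{\Theta(m,k)}+|\theta-1|,
\]
with $C_p$ depending only on $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Q}
Every step-two Carnot group satisfies $c(\dcc,2,1)\ge Q^{3/2}/1500$. There is an absolute constant $C$ such that, for every large $Q$, some step-two group of homogeneous dimension $Q$ satisfies $c(\dcc,2,1)\le CQ^{3/2}$.
\end{corollary}

\begin{remark}
We do not have closed forms for the eigenvalues in Theorem~\ref{thm:1d}. Theorem~\ref{thm:step2} gives the optimal order as $Q\to\infty$ for fixed $p\ge2$ and $\theta$. Its numerical constants are not optimal, and we do not determine the optimal order for $p<2$ or for $|\theta|$ comparable to $Q$.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains a polar formula and two comparison inequalities. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:proof}. Section~\ref{sec:explicit} treats, in turn, the Heisenberg group, its non-isotropic variants, and general step-two groups.

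\section{Preliminaries}\label{sec:prelim}

Integrals over $\G$ are taken with respect to Haar measure. We use the following standard facts about horizontal Sobolev spaces \cite{GN,J}: the chain rule, the Poincar\'e inequality on balls, the compactness of $W^{1,p}_{\rm loc}\subset L^p_{\rm loc}$, and the approximation of compactly supported functions by smooth ones. In particular, \eqref{eq:hardy} extends to $W^{1,p}$ functions with compact support in $\Omega$. We also use that $\Omega$ is connected and that $|\nG\dcc|\le1$.

Let $A=\{1\le d<e\}$. Since $\int_0^\infty 1_A(\delta_{1/r}x)\,dr/r=1$ on $\Omega$, Fubini's theorem gives
\begin{equation}\label{eq:polar}
\int_\G h=\int_A\int_0^\infty h(\delta_rx)\,r^Q\,\frac{dr}{r}\,dx
\end{equation}
for $h$ nonnegative or integrable. If $F\ge0$ is homogeneous of degree $-Q$, $\chi\ge0$, and $d'$ is any positive homogeneous function, it follows that
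\begin{equation}\label{eq:shell}
\int_\G F\,\chi(\log d')=\int_AF\cdot\int_\R\chi.
\end{equation}
The integrands of $\mathcal D$ and $\mathcal M$ have degree $-Q$. They may therefore be integrated over $\{1\le d'<e\}$ instead of $A$.

\begin{lemma}\label{lem:compare}
\textup{(i)} If $p\ge2$, then $p\,c(d,p,\theta)^{1/p}\ge2\,c(d,2,p\theta/2)^{1/2}$.

\textup{(ii)} The function $\theta\mapsto c(\dcc,p,\theta)^{1/p}$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Apply \eqref{eq:hardy}, with parameters $(2,p\theta/2)$, to $|u|^{p/2}$. By H\"older's inequality,
\[
c(d,2,p\theta/2)\,\|d^{-\theta}u\|_p^p\le\frac{p^2}4\|d^{-\theta}u\|_p^{p-2}\,\|d^{1-\theta}\nG u\|_p^2,
\]
which is (i). For (ii), the substitution $u=\dcc^\theta v$ gives
\[
c(\dcc,p,\theta)^{1/p}=\inf_v\frac{\|\dcc\nG v+\theta v\nG\dcc\|_p}{\|v\|_p},
\]
and each of these quotients is $1$-Lipschitz in $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

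Write $c=c(d,p,\theta)$. We first show that only homogeneous functions matter.

\begin{proposition}\label{prop:reduction}
The constant $c$ is the infimum of $\mathcal D/\mathcal M$ on $\mathcal W_\alpha\setminus\{0\}$.
\end{proposition}

\begin{proof}
Given $u\in C_c^\infty(\Omega)$, define
\[
U(x)=\left(\int_0^\infty|u(\delta_rx)|^p\,r^{p\alpha}\,\frac{dr}r\right)^{1/p}.
\]
This function is locally Lipschitz and belongs to $\mathcal W_\alpha$. The triangle inequality in $L^p(dr/r)$, applied along each horizontal direction, gives
\[
|\nG U(x)|^p\le\int_0^\infty|(\nG u)(\delta_rx)|^p\,r^{p\alpha+p}\,\frac{dr}r.
\]
By \eqref{eq:polar}, $\mathcal M(U)=\|d^{-\theta}u\|_p^p$ and $\mathcal D(U)\le\|d^{1-\theta}\nG u\|_p^p$. Hence the infimum is at most $c$.

Conversely, let $U\in\mathcal W_\alpha$. Choose $\chi\in C_c^\infty(\R)$ with $\int|\chi|^p=1$, and set $u_\varepsilon=U\chi(\varepsilon\log\dcc)$. By \eqref{eq:shell}, the term in which the derivative falls on the cut-off contributes $O(\varepsilon^{1-1/p})$ to $\|d^{1-\theta}\nG u_\varepsilon\|_p$. Thus, as $\varepsilon\to0$,
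\begin{equation}\label{eq:cutoff}
\varepsilon\|d^{-\theta}u_\varepsilon\|_p^p=\mathcal M(U),\qquad\varepsilon\|d^{1-\theta}\nG u_\varepsilon\|_p^p\to\mathcal D(U).
\end{equation}
This gives $c\,\mathcal M(U)\le\mathcal D(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a minimizing sequence with $\mathcal M=1$. By homogeneity it is bounded in $W^{1,p}_{\rm loc}(\Omega)$. Compactness and weak lower semicontinuity give a minimizer $U$, and $|U|$ is a minimizer too. If $c=0$, then $U$ is a nonzero constant, so $\alpha=0$. If $\alpha=0$, constants belong to $\mathcal W_\alpha$, so $c=0$.

Now let $U$ be any nonnegative minimizer. For $\varphi\in C_c^\infty(\Omega)$, the function $\int_0^\infty(\varphi\circ\delta_r)\,r^\alpha\,dr/r$ belongs to $\mathcal W_\alpha$. Take the first variation in this direction and apply \eqref{eq:polar}. Since $d^{p-p\theta}|\nG U|^{p-1}$ has degree $1+\alpha-Q$ and $d^{-p\theta}U^{p-1}$ has degree $\alpha-Q$, we obtain
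\[
\int_\G d^{p-p\theta}|\nG U|^{p-1}\langle Z,\nG\varphi\rangle=c\int_\G d^{-p\theta}U^{p-1}\varphi.
\]
By density we may take $\varphi=|u|^p(U+\varepsilon)^{1-p}$ with $u\in C_c^\infty(\Omega)$. With $q=|\nG U|/(U+\varepsilon)$, this reads
\begin{equation}\label{eq:picone}
c\int_\G\frac{|u|^p}{d^{p\theta}}\Bigl(\frac U{U+\varepsilon}\Bigr)^{p-1}
=\int_\G\frac{p\,q^{p-1}|u|^{p-2}u\,\langle\nG u,Z\rangle-(p-1)q^p|u|^p}{d^{p(\theta-1)}}.
\end{equation}
The left-hand side is nonnegative, so H\"older's inequality gives $(p-1)\|d^{1-\theta}qu\|_p\le p\|d^{1-\theta}\nG u\|_p$. Hence $\nG\log(U+\varepsilon)$ is bounded in $L^p_{\rm loc}(\Omega)$, uniformly in $\varepsilon$. By the Poincar\'e inequality, on each ball $B\Subset\Omega$ either $U=0$ a.e.\ or $\log U\in W^{1,p}(B)$. Since $\Omega$ is connected and $U\ne0$, the second alternative holds on every ball. In particular $U>0$ a.e.

By Young's inequality, the numerator on the right of \eqref{eq:picone} is at most $|\langle\nG u,Z\rangle|^p$. Letting $\varepsilon\to0$ proves \eqref{eq:directional}.

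Finally, let $V$ be another nonnegative minimizer. Put $W=(U^p+V^p)^{1/p}$ and $s=U^p/W^p\in(0,1)$. Then
\[
|\nG W|^p=W^p\bigl|s\nG\log U+(1-s)\nG\log V\bigr|^p\le|\nG U|^p+|\nG V|^p,
\]
while $\mathcal M(W)=\mathcal M(U)+\mathcal M(V)$. Minimality forces equality a.e. By strict convexity $\nG\log U=\nG\log V$, so $U/V$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
The field $Z_d$ is homogeneous of degree zero. In both cases, the formulas in \cite[Section 4.1]{DFFP} express $|Z_d|^2$ as a nonconstant analytic function of one angular variable. Thus $|Z_d|<\sup|Z_d|$ a.e. Apply the first inequality in \eqref{eq:DFFP} to the cut-offs $u_\varepsilon$ of the minimizer $U$. Passing to the limit as in \eqref{eq:cutoff}, and using $\mathcal D(U)>0$, we get
\[
|\alpha|^p\mathcal M(U)\le\int_Ad^{p-p\theta}|Z_d|^p|\nG U|^p<\sup|Z_d|^p\,\mathcal D(U).\qedhere
\]
\end{proof}

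\section{The unweighted Hardy constant}\label{sec:explicit}

\subsection{The Heisenberg group}

We use the frame $X_{2i-1}=\partial_{z_{2i-1}}+2z_{2i}\partial_t$, $X_{2i}=\partial_{z_{2i}}-2z_{2i-1}\partial_t$ on $\Hn=\mathbb C^n\times\R$. For a function of $s=|z|^2$ and $t$, one has $|\nabla_{\mathbb H}U|^2=4s(U_s^2+U_t^2)$, and Haar measure reduces to a multiple of $s^{n-1}ds\,dt$. On $\{s>0,\ t>0\}$ we use two systems of coordinates:
\begin{equation}\label{eq:coords}
s=\rho^2\cos\phi=\dcc^2\,\frac{\sin^2\psi}{\psi^2},\qquad
t=\rho^2\sin\phi=\dcc^2\,\frac{\psi-\sin\psi\cos\psi}{\psi^2},
\end{equation}
with $0<\phi<\pi/2$ and $0<\psi<\pi$. The second is the standard parametrization by geodesics \cite{BGG,FP}; the angle used in \cite{FP} is $2\psi$. In the first system,
\begin{equation}\label{eq:grad-rho}
|\nabla_{\mathbb H}U|^2=\cos\phi\Bigl(U_\rho^2+\frac4{\rho^2}U_\phi^2\Bigr),\qquad s^{n-1}ds\,dt=2\rho^{Q-1}(\cos\phi)^{n-1}d\rho\,d\phi.
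\end{equation}
In the second, with $r=\dcc$, we have \cite[Section 2]{FP}
\begin{equation}\label{eq:grad-cc}
|\nabla_{\mathbb H}U|^2=\Bigl(U_r+\frac\psi rU_\psi\Bigr)^2+\Bigl(\frac{\psi}{rL}U_\psi\Bigr)^2,\qquad s^{n-1}ds\,dt=4r^{Q-1}J\,dr\,d\psi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Unitary maps in $z$ and the reflection $(z,t)\mapsto(\bar z,-t)$ preserve $\mathcal D$ and $\mathcal M$. By uniqueness, the minimizer depends only on $s$ and $|t|$. It therefore has the form $\rho^{-\alpha}f(\phi)$, or $\dcc^{-\alpha}f(\psi)$. For such functions, \eqref{eq:grad-rho} and \eqref{eq:grad-cc} turn $\mathcal D/\mathcal M$ into the stated quotients.

It remains to check that every admissible $f$ defines an element $U$ of $\mathcal W_\alpha$. The weights do not degenerate at the left endpoint, so the even extension across $t=0$ is a Sobolev function on $\{z\ne0\}$. Moreover, $U$ and its gradient on this set belong to $L^p_{\rm loc}(\Omega)$. To cross the center, first truncate $U$, and then cut off the test function in $\{|z|<\varepsilon\}$. The error in the integration by parts is $O(\varepsilon^{2n-1})$. Let $\varepsilon\to0$ and then remove the truncation.
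\end{proof}

From now on we write $w=\cos\phi$ and, for $a>0$,
\[
\Lambda_n(a)=\min_f\frac{\int_0^{\pi/2}w^n(4f'^2+af^2)\,d\phi}{\int_0^{\pi/2}w^{n-1}f^2\,d\phi},\qquad
\mathcal Lf=-4w^{1-n}(w^nf')'+awf.
\]
Thus $c(\rho,2,\theta)=\Lambda_n((Q/2-\theta)^2)$ for $2\theta\ne Q$. When $\theta=1$, the integrand of $\mathcal D$ does not involve $d$. Computing the quotient for $\dcc$ on the Kor\'anyi shell, we find
\begin{equation}\label{eq:cc-rho}
c(\dcc,2,1)=\min_f\frac{\int_0^{\pi/2}w^n(4f'^2+n^2f^2)\,d\phi}{\int_0^{\pi/2}R\,w^{n-1}f^2\,d\phi},\qquad R=\frac{\rho^2}{\dcc^2}.
\end{equation}
The weight $R$ lies between the geometric and arithmetic means of $1$ and $w$.

\begin{lemma}\label{lem:R}
We have $\sqrt w\le R\le(1+w)/2$.
\end{lemma}

\begin{proof}
Recall that $\psi\cot\psi=1-\sum_{j\ge1}c_j\psi^{2j}$ with all $c_j>0$. By \eqref{eq:coords},
\[
\tan\phi=-(\psi\cot\psi)'=\sum_j2jc_j\psi^{2j-1}\ge2\sum_jc_j\psi^{2j-1}=2L.
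\]
Also $Re^{i\phi}=\frac{\sin\psi}\psi e^{i\psi}(1-iL)$, so that $\phi=\psi-\arctan L$ and $R=\frac{\sin\psi}\psi\sqrt{1+L^2}$. The logarithmic derivative of $\sin\psi/\psi$ is $-L$. Hence $d\log R/d\phi=-L\ge-\frac12\tan\phi$, and integration from $\phi=0$ gives $R\ge\sqrt w$.

The function $b\mapsto s\,b\cot b+tb$ is concave on $(0,\pi)$. It has a critical point at $b=\psi$, where its value is $\dcc^2$. Put $\omega=\phi/2$ and choose $b=3\omega$. This gives
\[
\frac1R\ge\frac{b\cos(b-\phi)}{\sin b}=\frac{3\omega\cos\omega}{\sin3\omega}.
\]
Since $\arctan\tau\ge\tau-\tau^3/3$ for $\tau\ge0$, we have $\sin3\omega=\cos^3\omega\,(3\tan\omega-\tan^3\omega)\le3\omega\cos^3\omega$. Therefore $R\le\cos^2\omega=(1+w)/2$.
\end{proof}

The upper bound on $R$ and \eqref{eq:cc-rho} yield, for $0<C<2n^2$,
\begin{equation}\label{eq:transfer}
\Lambda_n(n^2-C/2)\ge C/2\quad\Longrightarrow\quad c(\dcc,2,1)\ge C.
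\end{equation}

\begin{lemma}\label{lem:super}
Let $f\in C^2([0,\pi/2))$ be positive and nondecreasing, with $f'(0)=0$ and $\mathcal Lf\ge\Lambda f$. Then $\Lambda_n(a)\ge\Lambda$.
\end{lemma}

\begin{proof}
For admissible $g$ we have $g'^2\ge f'(g^2/f)'$. Multiply by $4w^n$ and integrate by parts on $(0,\phi_0)$. The boundary term is nonnegative, so
\[
\int_0^{\phi_0}w^n(4g'^2+ag^2)\ge\int_0^{\phi_0}w^{n-1}g^2\,\frac{\mathcal Lf}f\ge\Lambda\int_0^{\phi_0}w^{n-1}g^2.
\]
Let $\phi_0\to\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
(i) In the variable $y=1-w$,
\[
\mathcal L=-4y(1-y)(2-y)\partial_y^2+\bigl(4ny(2-y)-4(1-y)^2\bigr)\partial_y+a(1-y).
\]
Hence $\mathcal Ly^j=-\beta_{j-1}y^{j-1}+b_jy^j-\gamma_jy^{j+1}$, where $\beta_{-1}=0$. Define polynomials in $\Lambda$ by
\[
P_{-1}=0,\qquad P_0=1,\qquad\beta_jP_{j+1}=(b_j-\Lambda)P_j-\gamma_{j-1}P_{j-1}.
\]
Then $P_N$ is a positive multiple of $\det(T_N(a)-\Lambda)$, and $f_N=\sum_{j\le N}P_jy^j$ satisfies
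\begin{equation}\label{eq:residual}
(\mathcal L-\Lambda)f_N=y^N\bigl(\beta_NP_{N+1}-\gamma_NP_N\,y\bigr).
\end{equation}
The least eigenvalues $\Lambda^{(N)}$ of $T_N(a)$ decrease strictly, by interlacing. At $\Lambda=\Lambda^{(N+1)}$ we have $P_0,\dots,P_N>0$ and $P_{N+1}=0$. Integrating \eqref{eq:residual} against $w^{n-1}f_N$ then shows that $\Lambda_n(a)<\Lambda^{(N+1)}$.

At $\Lambda=\lim\Lambda^{(N)}$, all the $P_j$ are positive. The series $f=\sum P_jy^j$ is the Frobenius solution of $\mathcal Lf=\Lambda f$ at $y=0$. It converges for $|y|<1$, because the other finite singular points are $1$ and $2$. Lemma~\ref{lem:super} gives $\Lambda\le\Lambda_n(a)$, which proves (i).

\smallskip
(ii) For $\kappa>0$ and $f=(1+w)^{-\kappa/2}$, differentiation gives
\[
\frac{\mathcal Lf}f=a-\kappa+(1-w)\Bigl[(2n+1)\kappa-a-\kappa(\kappa+1)\frac w{1+w}\Bigr].
\]
Since $w/(1+w)\le1/2$, Lemma~\ref{lem:super} shows that
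\[
\Lambda_n(a)\ge a-\kappa\qquad\text{whenever}\qquad2a\le\kappa(4n+1-\kappa).
\]
The choice $a=n^2$, $\kappa=(2-\sqrt2)n$ gives the lower bound for $\rho$. The choice $\kappa=(2-\sqrt3)n$, $a=(n^2+\kappa)/2$ is also allowed. It gives the lower bound for $\dcc$, by \eqref{eq:transfer} with $C=n^2-\kappa$.

For the upper bounds, let $\sigma=1$ if $d=\rho$ and $\sigma=1/2$ if $d=\dcc$. Put
\[
\eta=\sqrt{1-\sigma/2},\qquad\nu=1+\eta(n-1),\qquad I_\nu=\int_0^{\pi/2}w^\nu\,d\phi.
\]
Test \eqref{eq:1d-rho} or \eqref{eq:cc-rho} with $f=w^{(\nu-n)/2}$. We use $R\ge\sqrt w$ and, if $n>1$, the identity $\int w^\nu\tan^2\phi\,d\phi=I_\nu/(\nu-1)$. The result is
\begin{equation}\label{eq:upper}
c(d,2,1)\le\Bigl(n^2+\frac{(1-\eta)^2}\eta(n-1)\Bigr)\frac{I_\nu}{I_{\nu-\sigma}}.
\end{equation}
By the log-convexity of $\nu\mapsto I_\nu$,
\[
\frac{I_\nu}{I_{\nu-\sigma}}\le\Bigl(\frac{I_{\nu-\sigma+2}}{I_{\nu-\sigma}}\Bigr)^{\sigma/2}
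=\Bigl(1-\frac1{\eta n+h}\Bigr)^{\sigma/2}\le1-\frac\sigma{2(\eta n+h)},\qquad h=3-\eta-\sigma.
\]
Since $n^2/(\eta n+h)\ge n/\eta-h/\eta^2$, we conclude that
\[
c(d,2,1)\le n(n-2+2\eta)+\frac{\sigma h}{2\eta^2}.
\]
The last term is less than $4/3$ for $\sigma=1$, and less than $3/5$ for $\sigma=1/2$.

\smallskip
(iii) The ratios $q_j=\beta_jP_{j+1}/P_j$ satisfy
\[
q_0=a-\Lambda,\qquad q_j=b_j-\Lambda-\frac{\beta_{j-1}\gamma_{j-1}}{q_{j-1}}.
\]
Suppose that $q_0,\dots,q_{N-1}>0$. If $q_N\le0$, then $\Lambda_n(a)<\Lambda^{(N+1)}\le\Lambda$. If $q_N\ge\gamma_N$, then $\Lambda_n(a)\ge\Lambda$, by \eqref{eq:residual} and Lemma~\ref{lem:super}. For $n=1$, the recursion produces the following rational numbers, rounded here for display:
\[
\begin{array}{c|c|l}
a&\Lambda&q_0,\ q_1,\ \dots\\\hline
1&0.6256&0.3744,\ 5.69,\ 18.42,\ 38.93,\ 67.4,\ 104.1,\ 149.4,\ 204.6,\ 272.5,\ 359,\ 477\\
1&0.6257&0.3743,\ 5.69,\ 18.40,\ 38.84,\ 67.1,\ 103.0,\ 146.3,\ 196.0,\ 249.3,\ 299,\ 322,\ 232,\ -740\\
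0.615&0.385&0.23,\ 5.53,\ 18.87,\ 41.97,\ 78.5,\ 135.3
\end{array}
\]
In the first row $q_{10}>\gamma_{10}=441$, and in the second $q_{12}<0$. This gives the bounds for $\rho$. In the third row $q_5>\gamma_5=120.615$, so \eqref{eq:transfer} applies with $C=0.77$. Finally, \eqref{eq:upper} gives
\[
c(\dcc,2,1)\le\frac1{I_{1/2}}=\frac{2\Gamma(5/4)}{\sqrt\pi\,\Gamma(3/4)}<0.84.
\]

(iv) For $\kappa>0$ and $f=e^{-\kappa w}$,
\[
\frac{\mathcal Lf}f=4n\kappa+w\bigl[a-2\kappa Qw-4\kappa^2(1-w^2)\bigr].
\]
The maximum of $2\kappa Qw+4\kappa^2(1-w^2)$ on $[0,1]$ is $2\kappa Q$ if $4\kappa\le Q$, and $4\kappa^2+Q^2/4$ otherwise. Choose $\kappa$ so that this maximum equals $a$. Lemma~\ref{lem:super} then gives
\[
\Lambda_n(a)\ge\frac{Q-2}Q\,a\quad\text{if }a\le\frac{Q^2}2,\qquad
\Lambda_n(a)\ge(Q-2)\sqrt{a-\frac{Q^2}4}\quad\text{otherwise}.
\]
Take $a=(Q-p\theta)^2/4$ and apply Lemma~\ref{lem:compare}(i). The case $p\theta=Q$ is trivial.
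\end{proof}

\subsection{The non-isotropic case}

Consider the frame $X_{2i-1}=\partial_{z_{2i-1}}+\frac{\lambda_i}2z_{2i}\partial_t$, $X_{2i}=\partial_{z_{2i}}-\frac{\lambda_i}2z_{2i-1}\partial_t$, with $\lambda_i>0$. The gauge used in \cite{DFFP} is
\[
\rho_B=(|z|_B^4+t^2)^{1/4},\qquad|z|_B^2=\sum_i\frac{\lambda_i}4(z_{2i-1}^2+z_{2i}^2).
\]
Rescale the $i$-th pair of coordinates by $\sqrt{\lambda_i/4}$. Then $\rho_B$ becomes $\rho$, and the $i$-th pair of fields becomes $\sqrt{\lambda_i/4}$ times the standard pair. Hence
\[
\Bigl(\frac{\min\lambda_i}4\Bigr)^{p/2}c_{\Hn}(\rho,p,\theta)\le c_\G(\rho_B,p,\theta)\le\Bigl(\frac{\max\lambda_i}4\Bigr)^{p/2}c_{\Hn}(\rho,p,\theta).
\]
Theorems~\ref{thm:1d} and~\ref{thm:values} therefore improve \cite[Theorem 1.3]{DFFP} as well.

\subsection{General step-two groups}

Write $\G=\R^m\times\R^k$, with bracket $[\cdot,\cdot]:\R^m\times\R^m\to\R^k$ and orthonormal frame $X_a=\partial_{z_a}+\frac12[z,e_a]\cdot\nabla_t$. For $v,v'\in\R^m$, put $v\wedge v'=vv'^{\top}-v'v^\top$. Let $\Pi:\mathfrak{so}(m)\to\R^k$ be the linear surjection defined by $\Pi(v\wedge v')=[v,v']$. We give $\mathfrak{so}(m)$ the scalar product $\sum_{a<b}A_{ab}B_{ab}$, and denote the operator norm of a matrix by $\|\cdot\|$.

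The first lemma is an isoperimetric estimate for area matrices, in the spirit of \cite{Br}.

\begin{lemma}\label{lem:area}
If $\dcc(z,t)\le1$, then $t=\Pi(A)$ for some $A=\sum_j\sigma_j\,u_j\wedge v_j$, where $u_1,v_1,u_2,v_2,\dots$ are orthonormal and
\[
0\le\sigma_j\le\frac1{4j^2},\qquad\sum_j\sigma_j\le\frac1{2\pi}.
\]
\end{lemma}

\begin{proof}
The point $(z,t)$ is reached by a horizontal curve with control $h\in L^2([0,1];\R^m)$, where $\|h\|_2\le1$. Thus $t=\Pi(A)$ with
\[
A=\frac12\iint\operatorname{sgn}(s'-s)\,h(s)h(s')^\top\,ds\,ds'=HSH^*.
\]
Here $H\varphi=\int h\varphi$ has Hilbert--Schmidt norm at most $1$, and $S$ is the operator on $L^2[0,1]$ with kernel $\frac12\operatorname{sgn}(s'-s)$. The functions $e^{\pm i\pi(2l-1)s}$ diagonalize $S$. Its singular values are therefore $1/(\pi(2l-1))$, $l\ge1$, each counted twice.

Write $A$ in normal form, with $\sigma_1\ge\sigma_2\ge\dots\ge0$. Each $\sigma_j$ occurs twice among the singular values of $A$. The nuclear norm of $A$ is $2\sum\sigma_j$, and it is at most $\|S\|=1/\pi$.

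Horn's inequality \cite{Ho} states that the product of the $N$ largest singular values is submultiplicative. Apply it with $N=2j$, and use the arithmetic-geometric mean inequality for the singular values of $H$. This gives
\[
\sigma_j^{2j}\le(2j)^{-2j}\bigl(\pi^j(2j-1)!!\bigr)^{-2}.
\]
By concavity, $\sum_{l\le j}\log(2l-1)\ge\frac12\int_0^{2j}\log s\,ds$, that is, $(2j-1)!!\ge(2j/e)^j$. Hence $\sigma_j\le e/(4\pi j^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step2}\textup{(i)}]
We integrate by parts as in \cite{V,DFFP}, but lift $t$ to a matrix of least norm. Let $M$ be the right inverse of $\Pi$ with range $(\ker\Pi)^\perp$, so that $P=M\Pi$ is an orthogonal projection. Since $[X_a,X_b]=[e_a,e_b]\cdot\nabla_t$, the generator of the dilations is
\[
\mathcal E=\sum_az_aX_a+2\sum_{a,b}(Mt)_{ab}X_aX_b.
\]
Define the symmetric matrix $K$ by $\langle Kz,z'\rangle=\sum_a\langle P(z\wedge e_a),z'\wedge e_a\rangle$. Then $0\le K\le m-1$ and $-2\sum_aX_a(Mt)_{ab}=(Kz)_b$. For $d=\dcc$ and $v\in C_c^\infty(\Omega)$, it follows that
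\[
(p\theta-Q)\int_\G\frac v{d^{p\theta}}=\int_\G\frac{\mathcal Ev}{d^{p\theta}}=\int_\G\frac{\langle\nG v,Y\rangle}{d^{p\theta-1}},\qquad
Y=\frac{(I+K)z}d+2p\theta\,\frac{(Mt)^\top\nG d}{d^2}.
\]
By Lemma~\ref{lem:area} and homogeneity, $Mt=PA$ for a matrix $A$ of Euclidean norm at most $d^2/(2\pi)$. Thus $\|Mt\|\le d^2/(2\pi)$. Since $|z|\le d$, we get $|Y|\le m+|p\theta|/\pi$. By approximation we may take $v=|u|^p$, and H\"older's inequality concludes the proof.
\end{proof}

For $\xi\in\R^k$, define the skew-symmetric matrix $B_\xi$ by $(B_\xi)_{ab}=\xi\cdot[e_a,e_b]$. Set
\[
N(\xi)=\tfrac12\tr|B_\xi|,\qquad\omega(t)=\min_z\dcc(z,t)^2,\qquad F=\{N\le1\},\qquad E=\{\omega\le1\}.
\]
The function $N$ is a norm, and $\omega$ is positively homogeneous of degree one. Let $\hat u(z,\xi)$ be the unitary Fourier transform of $u$ in $t$. We recall the standard estimate
\begin{equation}\label{eq:landau}
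\int_\G|\nG u|^2\ge\iint N(\xi)\,|\hat u(z,\xi)|^2\,dz\,d\xi.
\end{equation}
To see it, fix $\xi$ and write $B_\xi=\sum\mu_j\,u_j\wedge v_j$ in normal form, so that $N(\xi)=\sum\mu_j$. After the Fourier transform, the horizontal derivatives along $u_j$ and $v_j$ are skew-symmetric operators in $z$ with commutator $i\mu_j$. The sum of their squared norms on a function $g$ is therefore at least $\mu_j\|g\|_2^2$. Summing over $j$ gives \eqref{eq:landau}.

\begin{lemma}\label{lem:volume}
If $k>10m$, then $|E|\,|F|\le(2\pi/\Lambda)^k$ with $\Lambda=k^3/(250m^2)$.
\end{lemma}

\begin{proof}
Choose an integer $\ell$ such that $s=\ell m/k\in[0.27,0.37]$. Let $\mathcal O$ be the set of $m\times\ell$ matrices of operator norm at most one, and put
\[
D=\operatorname{diag}\Bigl(\frac1{4j^2}\Bigr)_{1\le j\le\ell},\qquad\varepsilon=\frac1{4\ell^2}.
\]
Let $\mathcal N\subset\mathcal O$ be maximal subject to $\|(U-U')D\|>\varepsilon$ for distinct $U,U'\in\mathcal N$. The sets $UD+\frac\varepsilon2\mathcal O$, $U\in\mathcal N$, are disjoint. They lie in $\frac32\mathcal OD$, because $\varepsilon\mathcal O\subset\mathcal OD$. Comparing volumes, we obtain
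\[
\#\mathcal N\le3^{m\ell}\Bigl(\frac{\det D}{\varepsilon^\ell}\Bigr)^m=3^{m\ell}\Bigl(\frac{\ell^\ell}{\ell!}\Bigr)^{2m}\le(3e^2)^{m\ell}\le e^{3.1m\ell}.
\]

A matrix $A$ as in Lemma~\ref{lem:area} can be written as
\[
A=UDV^\top-VDU^\top+A',\qquad U,V\in\mathcal O,\quad\|A'\|\le\varepsilon.
\]
Indeed, take $4j^2\sigma_ju_j$ and $v_j$, for $j\le\ell$, as the columns of $U$ and $V$. Choose $U',V'\in\mathcal N$ with $\|(U-U')D\|\le\varepsilon$ and $\|(V-V')D\|\le\varepsilon$. Then $A$ is within $5\varepsilon$ of $U'DV'^\top-V'DU'^\top$ in operator norm.

For every $T\in\mathfrak{so}(m)$ we have $|\xi\cdot\Pi(T)|=\frac12|\tr(T^\top B_\xi)|\le\|T\|N(\xi)$. So $\Pi$ maps the unit ball of the operator norm into the polar body $F^\circ$. It follows that $E$ is covered by at most $e^{6.2sk}$ translates of $5\varepsilon F^\circ$.

The Blaschke--Santal\'o inequality \cite{AGM} bounds $|F||F^\circ|$, for a symmetric convex body $F$, by the squared volume of the Euclidean unit ball. That quantity is at most $(2\pi e/k)^k$. Hence
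\[
\frac{2\pi}{(|E||F|)^{1/k}}\ge\frac{4k\ell^2}{5e}\,e^{-6.2s}=\frac4{5e}\,s^2e^{-6.2s}\,\frac{k^3}{m^2}.
\]
The log-concave function $s^2e^{-6.2s}$ exceeds $0.0136$ at both ends of $[0.27,0.37]$, and $0.0136\cdot4/(5e)>1/250$.
\end{proof}

\begin{lemma}\label{lem:uncertainty}
If $k\ge100$ and $|E|\,|F|\le(2\pi/\Lambda)^k$, then every $f\in C_c^\infty(\R^k)$ satisfies
\[
\int\frac{|f|^2}\omega\,dt\le\frac6{5\Lambda}\int N|\hat f|^2\,d\xi.
\]
\end{lemma}

\begin{proof}
Let $\kappa=0.9$ and $E_b=(\kappa\Lambda/b)E$. The layer-cake formula gives
\[
\int\frac{|f|^2}\omega=\frac1{\kappa\Lambda}\int_0^\infty\|f\|^2_{L^2(E_b)}\,db.
\]
Split $f=f_b+f^b$, where $\widehat{f_b}=\hat f\,1_{\{N\le b\}}$. By Plancherel's theorem, $\int_0^\infty\|f^b\|_2^2\,db=\int N|\hat f|^2$. For the low frequencies, use $\int_{\{N\le b\}}N^{-2}=\frac k{k-2}b^{k-2}|F|$ and the Cauchy--Schwarz inequality:
\[
\|f_b\|^2_{L^2(E_b)}\le|E_b|\,\|f_b\|_\infty^2\le\frac{k\kappa^k}{k-2}\,b^{-2}\int_{\{N\le b\}}N^2|\hat f|^2.
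\]
The integral of the right-hand side over $b>0$ is $\frac{k\kappa^k}{k-2}\int N|\hat f|^2$, and $\frac{k\kappa^k}{k-2}<10^{-4}$. The triangle inequality now gives the claim, with constant $1.01^2/(0.9\Lambda)<6/(5\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step2}\textup{(ii)}]
Write $c=c(\dcc,2,1)$ and $\Theta=\Theta(m,k)$. If $m=2$, then $\Theta=17/4$, and part (i) gives $c\ge1/9$.

If $m\ge3$, we have the horizontal Hardy inequality $\int|\nG u|^2\ge\frac{(m-2)^2}4\int|u|^2/|z|^2$; see \cite{DA}. Since $|z|\le\dcc$, it gives $c\ge(m-2)^2/4$. This is enough when $k\le10m$. Indeed, for $m\ge6$ we then have $\Theta\le51m^2$ and $c\ge m^2/9$. For $3\le m\le5$ we have $\Theta\le3m^2$ and $c\ge m^2/36$.

If $k>10m$, then $m\ge22$ and $k>220$, so $c\ge m^2/5$. Apply Lemmas~\ref{lem:volume} and~\ref{lem:uncertainty} to $u(z,\cdot)$ and integrate in $z$. Together with $\dcc^2\ge\omega$ and \eqref{eq:landau}, this gives $c\ge k^3/(300m^2)$. Thus $\Theta\le305c$.

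The statement for general $p$ and $\theta$ follows from the two parts of Lemma~\ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step2}\textup{(iii)}]
By Lemma~\ref{lem:compare}(ii) we may take $\theta=1$. The same lemma, together with $c(\dcc,p,Q/p)=0$, shows that every group satisfies $c(\dcc,p,1)^{1/p}\le|Q-p|/p$. This settles the case $p\ge Q$. It also settles the case $k>m^2/4$, in which $Q\le m+4k^{3/2}/m\le5\sqrt\Theta$.

Assume now that $k\le m^2/4$ and $p<Q$. Let $\ell$ be the least integer with $\ell(m-\ell)\ge k$. Then $\ell\le m/2$ and $\ell\le2k/m+1$. Choose a set $\mathcal S\subset\{1,\dots,\ell\}\times\{1,\dots,m-\ell\}$ with $k$ elements. On $\R^\ell\times\R^{m-\ell}\times\R^{\mathcal S}$, with coordinates $(x,y,T)$, consider the orthonormal frame
\[
X_a=\partial_{x_a},\qquad Y_i=\partial_{y_i}+\sum_{a:(a,i)\in\mathcal S}x_a\,\partial_{T_{ai}}.
\]
It defines a step-two group with layers of dimensions $m$ and $k$, whose Haar measure is Lebesgue measure.

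Let $T_a\in\R^{m-\ell}$ be the $a$-th row of $T$, completed by zeros. Choose $r_a\ge0$ and $\eta_a\in\R^{m-\ell}$ with $|\eta_a|=r_a$ and $\pi a\,r_a\eta_a=T_a$. As in \cite{Br}, we use a different frequency for each row. The loop
\[
x_a(s)=r_a\sin(2\pi as),\qquad y(s)=\sum_a\eta_a\bigl(1-\cos(2\pi as)\bigr),\qquad0\le s\le1,
\]
lifts to a horizontal curve from the origin to $(0,0,T)$. Its squared speed has integral $4\pi\sum_aa|T_a|$. Moving next in $y$, and then in $x$, leaves $T$ unchanged. Hence
\begin{equation}\label{eq:dist}
\dcc(x,y,T)\le|x|+|y|+\Bigl(4\pi\sum_aa|T_a|\Bigr)^{1/2}.
\end{equation}

Let $g$ be the probability density under which $x_a$, $y_i$, $T_{ai}$ are independent centered Gaussians with variances $(\ell^2m)^{-1}$, $m^{-1}$, $(\ell^4m)^{-1}$, respectively. Denote expectation by $\mathbf E$. We test with $u=g^{1/p}$. This is allowed because $u$ decays rapidly and cutting it off at distance $\varepsilon$ from the origin costs $O(\varepsilon^{Q-p})$.

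We have $\mathbf E|x|\le1$, $\mathbf E|y|\le1$ and $\mathbf E|T_a|\le\ell^{-2}$. By \eqref{eq:dist} and Jensen's inequality,
\[
\int_\G\frac{u^p}{\dcc^p}\ge(\mathbf E\,\dcc)^{-p}\ge(2+2\sqrt\pi)^{-p}.
\]
Next, $X_a\log g$ is a centered Gaussian with variance $\ell^2m$. Conditionally on $x$, the variable $Y_i\log g$ is a centered Gaussian with variance at most $m+\ell^4m|x|^2$. Minkowski's inequality in $L^{p/2}(g)$ gives $\bigl\||x|^2\bigr\|_{L^{p/2}(g)}\le C_p/(\ell m)$, and then
\[
p^2\|\nG u\|_p^2=\|\nG\log g\|_{L^p(g)}^2\le C_p\bigl(\ell\cdot\ell^2m+m(m+\ell^3)\bigr).
\]
Since $\ell^3m\le32k^3/m^2+4m$, the right-hand side is at most $C_p'\,\Theta(m,k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
We have $\Theta\ge m^2$ and $\Theta\ge2k^{3/2}$. Hence $Q^{3/2}\le\sqrt2\,m^{3/2}+4k^{3/2}\le3\Theta$, and the lower bound follows from Theorem~\ref{thm:step2}(ii). For large $Q$, choose $m\equiv Q\pmod2$ with $|m-Q^{3/4}|\le1$, and put $k=(Q-m)/2$. Then $1\le k\le m(m-1)/2$ and $\Theta=O(Q^{3/2})$. Theorem~\ref{thm:step2}(iii) gives the upper bound.
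\end{proof}

\end{document}
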